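# Critical behavior of the three-dimensional bond-diluted Ising spin glass near percolation: Thresholds and the limits of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dilute end of the phase diagram of the bond-diluted Edwards-Anderson (EA) model by rigorous methods, in three dimensions and in every other dimension $d\ge2$. We prove that the $\pm J$ model is paramagnetic at all temperatures, including $T=0$, on an interval of bond occupations above the percolation threshold $p_c$. More generally, the critical dilution $p^*$ exceeds $p_c$ if and only if the coupling distribution has an atom. The gap has no positive lower bound: we construct purely atomic distributions, arbitrarily close to $\pm J$, that have ground-state spin glass order arbitrarily close to $p_c$. For $\pm J$ couplings and large $d$ the gap is at least of order $d^{-3}$, contrary to a numerical extrapolation. The zero-temperature finite-size scaling functions are common to exactly the atomless distributions, and no single crossover exponent describes all of these.

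## I. Introduction

Monte Carlo studies indicate that the spin glass (SG) transition of the three-dimensional (3D) EA model is insensitive to dilution and to the coupling distribution. Jörg [1] compared the finite-size scaling (FSS) functions of bond-diluted $\pm J$, undiluted $\pm J$ and site-diluted Gaussian models. He concluded that a single universality class most probably extends down to a critical dilution $p^*$, lying slightly above $p_c$ for discrete couplings and at $p_c$ for continuous ones. Later simulations supported this universality [2] and refined the exponents to $\nu=2.562(42)$ and $\eta=-0.3900(36)$ [3].

Where this class can end is known only from approximations and numerics. Bray and Feng [4] predicted $p^*>p_c$ from cancellations between parallel paths in the Migdal-Kadanoff approximation, and series expansions point the same way [5]. Boettcher [6] estimated $p^*=0.272(1)$ in 3D from defect energies, against $p_c\approx0.2488$. He also extrapolated $p^*-p_c\sim(2d)^{-\alpha}$ with $\alpha\ge4$. Jörg and Ricci-Tersenghi [7] found that entropy lowers the true threshold, and gave numerical evidence that it remains above $p_c$. For continuous couplings one expects $T_c\sim(p-p_c)^\phi$ [8], with $\phi=1.127(5)$ in the 3D Gaussian model [9].

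The standard rigorous tool is domination by percolation [10]. It has recently been applied to decimated couplings on decorated lattices [11]. Applied to the bare couplings, it says nothing above $p_c$ as $T\to0$. In the other direction, ground-state order is elementary for continuous couplings. For discrete ones, percolation of the bonds that are rigid across all ground states has been studied numerically [12], but we know of no proof of order.

In this paper we first prove a bound on the paramagnetic region that holds for every distribution and temperature and gives $p^*>p_c$ for $\pm J$ couplings (Theorem 1). We then prove ground-state order for certain purely atomic distributions (Theorem 2) and bound the gap in high dimension (Theorem 3). Finally we draw the consequences for universality. The first proof combines the cancellation mechanism of Refs. [4,7] with the method of Aizenman and Grimmett [13]. The second rests on a multiscale count of near-ground states that we have not seen elsewhere.

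These results concern the range in which the conclusion of Ref. [1] can hold. We do not prove that conclusion at positive critical temperature, where even the existence of the transition is open [14].

## II. The models

### A. Bond-diluted EA model

On the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L\ge5$, let
$$
\mathcal H=-\sum_b J_b\,\epsilon_b\,\sigma_b,\qquad \sigma_b=\sigma_x\sigma_y\ \text{ for the bond } b=\langle xy\rangle .
$$
Each bond is occupied ($\epsilon_b=1$) with probability $p$. The $J_b$ have a symmetric distribution $\mu$ with $\mu(\{0\})=0$. All these variables are independent. We write $\beta=1/T$. At $T=0$ the Gibbs measure is uniform on the ground states, which is the limit $T\downarrow0$ at fixed $L$.

Let $G(x,y)=[\langle\sigma_x\sigma_y\rangle^2]_{\rm av}$ and $\chi_{\rm SG}=\sum_yG(0,y)$. The second-moment correlation length $\xi$ and the Binder ratio $g$ are formed from the overlap $q_x=\sigma_x\sigma'_x$ of two replicas, as in Ref. [1].

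We call the model *paramagnetic* at $(p,T)$ if $G(x,y)\le Ce^{-a|x-y|}$ with $C,a>0$ independent of $L$. Then $\chi_{\rm SG}$ and $\xi$ stay bounded as $L\to\infty$. We call it *ordered* if $\liminf_L L^{-d}\chi_{\rm SG}>0$. Define
$$
p^*(\mu)=\sup\{p_0:\text{ the model is paramagnetic for all }p<p_0\text{ and all }T\ge0\}.
$$
Let $T_+(p)$ be the supremum of the temperatures at which the model is not paramagnetic, or zero if there are none. It bounds any SG transition temperature from above.

The distribution enters our bound through
$$
Q(T)=\mathbb P(|M-M'|\le T),\qquad M=\min(|J_1|,|J_2|),\quad M'=\min(|J_3|,|J_4|),
$$
where $J_1,\dots,J_4$ are independent with distribution $\mu$. The function $Q$ is nondecreasing, and $Q(0)>0$ exactly when $\mu$ has an atom. For $\pm J$ couplings $Q\equiv1$.

### B. A purely atomic distribution

Fix integers $N_k$ and positive numbers $\delta_k$ for $k\ge1$. Give each bond, independently, a fair sign, a *depth* $D_b\ge1$ with $\mathbb P(D_b\ge k)=2^{1-k}$, and *digits* $a_{b,k}$ uniform on $\{1,\dots,N_k\}$. Set
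$$
|J_b|=1+\sum_{k\le D_b}\delta_k\,a_{b,k},\qquad \bar\delta_k=\sum_{j>k}N_j\delta_j. \tag{1}
$$
The depth is finite, so $J_b$ takes countably many values, and $1\le|J_b|\le1+\bar\delta_0$. A bond is *$k$-deep* if it is occupied and $D_b\ge k$.

## III. The comparison method

We compare the spin model with percolation processes, using the following known facts. A set of sites is *$*$-connected* if it is connected by steps of sup-norm one.

**(F1)** For an Ising model on a finite graph with real couplings $K_b$ in units of $T$, $|\langle\sigma_x\sigma_y\rangle|$ is at most the probability that $x$ and $y$ are connected when bonds are open independently with probabilities $1-e^{-2|K_b|}$ [10].

**(F2)** For $p<p_c$, the probability that the origin is connected to distance $n$ decays exponentially in $n$ [15, Theorem 5.4].

**(F3)** Call a translate of $[-\ell,\ell]^d$ *good* if it contains a cluster joining each pair of opposite faces and no other cluster of diameter at least $\ell$. For $p>p_c$ this has probability tending to one as $\ell\to\infty$ [15, Theorem 7.61].

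**(F4)** Let $V$ be a subset of a box $I$, and suppose $i,j\in V$ are not joined by a nearest-neighbor path in $V$. Then a $*$-connected subset of $I\setminus V$ separates $i$ from $j$ in $I$ [16].

**(F5)** A family $\mathcal F\subset\{\pm1\}^S$ *shatters* $U\subset S$ if its restrictions give all of $\{\pm1\}^U$. If it shatters no set of size $u$, then $|\mathcal F|\le\sum_{j<u}\binom{|S|}{j}$ [17].

**(F6)** Let $E_i$ be events determined by independent variables, and write $i\sim j$ if $i\ne j$ and $E_i,E_j$ use a common variable. Suen's inequality [18] states that
$$
\mathbb P(\text{no }E_i\text{ occurs})\le\exp\Big(-\sum_i\mathbb P(E_i)+\Delta_1e^{2\Delta_2}\Big),
$$
where $\Delta_1=\sum_{i\sim j}\mathbb P(E_i\cap E_j)$ and $\Delta_2=\max_i\sum_{j\sim i}\mathbb P(E_j)$.

**(F7)** If $f_i\ge0$ are functions of independent variables and each variable is used by at most $k$ of them, then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^k)^{1/k}$ [19].

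## IV. Local surgery and counting details

### A. Erasing plaquettes

Put $\Lambda_n=[-n,n]^d$, $r=2d+3$ and $\Diamond_z=\{v:|v-z|_1\le r\}$. Let $Z$ be the set of $z\in4\mathbb Z^d$ with $\Diamond_z\subset\Lambda_{n-1}\setminus\{0\}$.

For $z\in Z$, let $P_z$ be the plaquette with *inner corners* $z$ and $z+\mathbf e_1+\mathbf e_2$ and *terminals* $z+\mathbf e_1$ and $z+\mathbf e_2$. Let $W_z$ be the set of bonds touching an inner corner. The sets $W_z$ are pairwise disjoint. We call $P_z$ *isolated* if its four bonds are exactly the occupied bonds of $W_z$.

Mark each $z\in Z$ independently with probability $s$. The *reduced configuration* is obtained by erasing the bonds of every marked isolated plaquette. A bond is in the *bulk* if both its ends $v$ satisfy $r+3<|v|_\infty\le n-r-3$. Occupy bulk bonds with probability $t$ and the others with probability $p$. Let $F(t,s)$ be the probability of the event $\mathcal A$ that $0$ is joined to $\partial\Lambda_n$ in the reduced configuration.

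**Lemma 1.** *There is $C_0\ge2/p_c$, depending only on $d$, such that $\partial_tF\le-C_0\,\partial_sF$ for $p,t\in[p_c/2,3/4]$ and $s\le1/2$.*

*Proof.* Call a bond pivotal if $\mathcal A$ holds when it is occupied and fails when it is vacant. Call $z$ pivotal if $\mathcal A$ holds when $z$ is unmarked and fails when it is marked. Marks can only destroy $\mathcal A$, so differentiation gives
$$
\partial_tF\le\sum_{b\text{ in bulk}}\mathbb P(b\text{ pivotal}),\qquad-\partial_sF=\sum_{z\in Z}\mathbb P(z\text{ pivotal}).
$$
For each bulk bond $b$, fix $z\in4\mathbb Z^d$ within sup-distance 2 of one of its ends. Then $z\in Z$. We turn a configuration in which $b$ is pivotal into one in which $z$ is pivotal.

Let $E$ be the set of bonds with both ends in $\Diamond_z$. It contains $b$, and it contains $P_{z'}$ whenever $b\in W_{z'}$. The state of $b$ therefore does not affect the reduced configuration outside $E$. Let $\omega_0$ be that configuration with all of $E$ vacant. In $\omega_0$ the origin is not joined to $\partial\Lambda_n$.

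Take a path realizing $\mathcal A$ when $b$ is occupied. Its first and last visits to $\Diamond_z$ give sites $u,v$ with $|u-z|_1=|v-z|_1=r$. In $\omega_0$, the site $u$ is joined to $0$ and $v$ is joined to $\partial\Lambda_n$. In particular $u\ne v$.

We route $u$ and $v$ to the terminals, using $\ell^1$ spheres as in Ref. [20]. A site on the sphere of radius $j\ge2$ about $z$ has at least two neighbors on the sphere of radius $j-1$, unless it lies on a coordinate axis through $z$. Two distinct axis sites of the sphere have distinct inward neighbors. So $u$ and $v$ can move inward one sphere at a time and stay distinct. Stop each path when it first meets the shell $\Sigma=\{w:|w-z|_\infty=2\}$.

The graph $\Sigma$ is 2-connected. For $d=2$ it is a cycle, and for $d\ge3$ its faces are 2-connected grids, adjacent ones sharing at least two sites. By Menger's theorem the two paths continue disjointly in $\Sigma$ to $z+2\mathbf e_1$ and $z+2\mathbf e_2$, in some order. One more step takes them to the terminals. They avoid the inner corners and meet the outer sphere only at $u$ and $v$.

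Within $E$, occupy exactly these two paths and $P_z$. For each $z'\ne z$ such that $W_{z'}$ meets $E$, remove the mark of $z'$ and give the bonds of $P_{z'}$ outside $E$ their values in $\omega_0$. The reduced configuration outside $E$ is still $\omega_0$, and $P_z$ is isolated. If $z$ is unmarked, $\mathcal A$ holds. If $z$ is marked, the two paths are dead ends and $\mathcal A$ fails.

We have reset a set of at most $N=N(d)$ variables determined by $z$, each to a value of probability at least $p_c/2$. Hence $\mathbb P(b\text{ pivotal})\le(2/p_c)^N\,\mathbb P(z\text{ pivotal})$. Each $z$ serves at most $N$ bonds, so we may take $C_0=N(2/p_c)^N$. ∎

### B. Counting near-ground states

Here the couplings are those of Eq. (1). The *disagreement set* of two ground states $\sigma,\sigma'$ is the set $\Gamma$ of occupied bonds with $\sigma_b\ne\sigma'_b$. A bond is *flexible* if it lies in some disagreement set.

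For a $k$-deep bond $b$, the difference between the minimal energies with $\sigma_b=1$ and with $\sigma_b=-1$ is strictly monotone in $a_{b,k}$. As in the isolation lemma [21], it follows that
$$
\mathbb P(b\text{ is }k\text{-deep and flexible})\le1/N_k. \tag{2}
$$
The next lemma shows that a large disagreement set cannot avoid deep bonds. Write $h(\eta)=-\eta\ln\eta-(1-\eta)\ln(1-\eta)$.

**Lemma 2.** *Let $0<\eta\le1/2$, $N_k\ge(4e)^{2/\eta}$ and $\bar\delta_k\le\eta\delta_k/4$. Fix a set $S$ of bonds and $w>0$. The probability that some disagreement set contains at least $w$ bonds of $S$ that are $k$-deep, but fewer than $w/4$ that are $(k+1)$-deep, is at most*
$$
e^{-|S|}+e^{2h(\eta)|S|-w/8}.
$$

*Proof.* Condition on all occupation variables and signs, and on all couplings outside $S$. For $b\in S$, condition also on $\min(D_b,k)$ and on the digits of index below $k$. Let $S'$ be the set of $k$-deep bonds of $S$. What remains random is the vector $a=(a_{b,k})_{b\in S'}$ and, independently, the depths and later digits on $S'$.

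Let $\mathcal H_a$ be the Hamiltonian with the digits of index above $k$ dropped on $S'$. Since $|\mathcal H-\mathcal H_a|\le\bar\delta_k|S|$, every ground state of $\mathcal H$ satisfies
$$
\mathcal H_a(\sigma)\le\min\mathcal H_a+2\bar\delta_k|S|. \tag{3}
$$
Let $\mathcal F_a$ be the family of patterns $(\sigma_b)_{b\in S'}$ of configurations obeying Eq. (3).

Put $u=\lceil\eta|S|\rceil$ and fix $U\subset S'$ with $|U|=u$. Suppose that $a$ and $a'$ agree off $U$, and that both $\mathcal F_a$ and $\mathcal F_{a'}$ shatter $U$. For $\pi\in\{\pm1\}^U$, let $E_a(\pi)$ be the minimum of $\mathcal H_a$ given the pattern $\pi$ on $U$. By shattering, $E_a$ and $E_{a'}$ each have oscillation at most $2\bar\delta_k|S|$. Their difference is linear in $\pi$, with oscillation $2\delta_k\sum_{b\in U}|a_{b,k}-a'_{b,k}|$. Therefore
$$
\sum_{b\in U}|a_{b,k}-a'_{b,k}|\le2\bar\delta_k|S|/\delta_k\le u/2 .
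$$
So $a$ and $a'$ differ in at most $u/2$ places. Given the digits off $U$, the probability that $U$ is shattered is thus at most $2^uN_k^{-u/2}$. Summing over $U$, some set of size $u$ is shattered with probability at most $4^{|S|}N_k^{-\eta|S|/2}\le e^{-|S|}$.

Otherwise (F5) gives $|\mathcal F_a|\le e^{h(\eta)|S|}$. For every disagreement set, $\Gamma\cap S'$ is the set on which two members of $\mathcal F_a$ differ. This leaves at most $e^{2h(\eta)|S|}$ candidates, all determined by $a$. Given $a$, the bonds of $S'$ are $(k+1)$-deep independently with probability $1/2$. By Hoeffding's inequality, a candidate of size at least $w$ contains fewer than $w/4$ such bonds with probability at most $e^{-w/8}$. A union bound finishes the proof. ∎

## V. Analysis and results

### A. The paramagnetic region

**Theorem 1.** *For each $d\ge2$ there is $c>0$, independent of $\mu$ and $T$, such that the model is paramagnetic whenever*
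$$
p<p_c+c\,Q(T).
$$
*For $p<p_c+cQ(0)$ the decay is uniform in $T\ge0$. In particular, the 3D $\pm J$ model has $p^*\ge p_c+c>p_c$.*

*Proof.* For $p<p_c$ use (F1) and (F2). Now let $p\ge p_c$ and $T>0$. Let $y$ have sup-distance $n+1$ from $0$ on the torus, so that $\Lambda_n$ embeds in the torus and excludes $y$.

Sum over the inner spins of every isolated $P_z$. This replaces the plaquette by a coupling
$$
K_z=\psi(\beta J_1,\beta J_2)+\psi(\beta J_3,\beta J_4),\qquad\psi(u,v)=\operatorname{artanh}(\tanh u\tanh v),
$$
between its terminals. For $u\ge v\ge0$,
$$
e^{2\psi(u,v)}=e^{2v}\,\frac{1+e^{-2(u+v)}}{1+e^{-2(u-v)}}\in\Big[\tfrac12e^{2v},\,e^{2v}\Big].
$$
With probability $1/2$, independently of the magnitudes, the two terms of $K_z$ have opposite signs. In that case $|K_z|\le\beta|M-M'|+\frac12\ln2$. Hence
$$
\mathbb Ee^{-2|K_z|}\ge\tfrac14e^{-2}Q(T)\ge s_0:=Q(T)/30 .
$$

Apply (F1) to the decimated model and declare all other occupied bonds open. After averaging over the couplings, isolated plaquettes are closed independently with probability at least $s_0$. Thus $G(0,y)\le F(p,s_0)$.

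By Lemma 1, the function $s\mapsto F\big(p-(s_0-s)/C_0,\,s\big)$ is nonincreasing on $[0,s_0]$. With $c=1/(30C_0)$ all parameters stay in the permitted range, and
$$
G(0,y)\le F\big(p-cQ(T),0\big). \tag{4}
$$
The event on the right requires a crossing of the bulk annulus by ordinary percolation at density $p-cQ(T)<p_c$. By (F2) its probability decays exponentially in $n$.

If $p<p_c+cQ(0)$, run the argument with $Q(0)$ in place of $Q(T)$. The bound is then independent of $T$ and passes to the limit $T=0$. ∎

### B. Order with purely atomic couplings

**Theorem 2.** *Let $d\ge2$, $p_0>p_c$ and $\delta>0$. There is a purely atomic symmetric distribution $\mu$ with $1\le|J|\le1+\delta$ such that the model is ordered at $T=0$ for every $p\in[p_0,1]$. For this distribution $p_c<p^*(\mu)\le p_0$.*

*Proof.* The strict inequality follows from Theorem 1. We choose the parameters of Eq. (1) so that order holds.

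*Step 1: boxes.* Let $B_i=\ell i+[-\ell,\ell]^d$ for $i\in I=\{1,\dots,\lfloor(L-1)/\ell\rfloor-1\}^d$. If $B_i$ is good, let $\mathcal C_i$ be its crossing cluster. The crossing clusters of neighboring good boxes intersect, since each crosses the overlap of the two boxes.

Let $\zeta>0$ be small, depending only on $d$. By (F3), continuity in $p$ and compactness of $[p_0,1]$, there is $\ell_0$ with the following property. For each $p\in[p_0,1]$, some $\ell\le\ell_0$ makes a box bad with probability below $\zeta$. Below, $A$ denotes constants depending only on $d$, and $A'$ constants depending on $d$ and $\ell_0$.

Fix $i,j\in I$. An *$n$-animal* is a $*$-connected set of $n$ sites of $I$, all within sup-distance $n$ of $i$ or $j$. There are at most $2(2n+1)^dA^n$ of them.

Given two ground states, call a site of $I$ *clean* if its box is good and contains no bond of their disagreement set $\Gamma$. If a nearest-neighbor path of clean sites joins $i$ to $j$, the overlap is constant on $\mathcal C_i\cup\mathcal C_j$.

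Otherwise there is an animal $\gamma$ of unclean sites. This is immediate if $i$ or $j$ is unclean. If both are clean, take the separating set from (F4), and let $n$ be its size. It lies in a cube with $n$ sites per side. If $n$ is less than the side of $I$, the complement of this cube in $I$ is connected, so the cube contains $i$ or $j$. For larger $n$ the distance condition is automatic.

It suffices to show that, with probability at least $1/2$, no pair of ground states has an unclean animal.

*Step 2: bad boxes.* Boxes with distinct indices that agree modulo 3 are disjoint. So the probability that some animal has more than half of its boxes bad is at most
$$
\sum_{n\ge1}2(2n+1)^d(2A)^n\zeta^{\,n/(2\cdot3^d)}\le\tfrac18
$$
for small $\zeta$. Exclude this event. Each bond lies in at most $3^d$ boxes, so the boxes of an unclean $n$-animal contain at least $\rho_1n$ bonds of $\Gamma$, where $\rho_1=1/(2\cdot3^d)$. All these bonds are 1-deep.

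*Step 3: induction on depth.* Set $\rho_k=4^{1-k}\rho_1$ and $R_k=4^kR$, with $R$ an integer. Partition the index lattice into nested grids of cubes of side $R_k$. Let $S_k(\gamma)$ consist of the bonds of all boxes whose index lies in an $R_k$-cube meeting $\gamma$. Then $S_k(\gamma)\subset S_{k+1}(\gamma)$.

An $n$-animal with $n\ge R_k$ meets at most $An/R_k$ cubes, as one sees by cutting a tour of a spanning tree into pieces of $R_k$ steps. These cubes form a $*$-connected set. Hence $S_k(\gamma)$ ranges over at most $2(2n+1)^de^{An/R_k}$ sets, each with
$$
n\le|S_k(\gamma)|\le A'R_k^{d-1}n .
$$
Choose $R$ so that $A/R_k\le\rho_k/32$ for all $k$. Then choose $\eta_k\le1/2$ so that $2h(\eta_k)A'R_k^{d-1}\le\rho_k/16$. We will require
$$
N_k\ge(4e)^{2/\eta_k},\qquad\bar\delta_k\le\eta_k\delta_k/4. \tag{5}
$$
Apply Lemma 2 with $w=\rho_kn$ to each possible $S_k(\gamma)$. Outside an event of probability $4(2n+1)^de^{-\rho_kn/32}$, the following holds for all $n$-animals and all disagreement sets. If $\Gamma\cap S_k(\gamma)$ contains at least $\rho_kn$ bonds that are $k$-deep, then it contains at least $\rho_{k+1}n$ that are $(k+1)$-deep.

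Let $k(n)=\lfloor\frac14\log_2n\rfloor$, so that $4^{k(n)}\le\sqrt n$. For $n\ge\max(R^2,16)$ and $k\le k(n)$ we have $R_k\le n$ and $\rho_kn\ge4\rho_1\sqrt n$. Choose $n_0\ge\max(R^2,16)$ so large that
$$
\sum_{n\ge n_0}4k(n)(2n+1)^de^{-\rho_1\sqrt n/8}\le\tfrac18 ,
$$
and exclude the corresponding events. By induction on $k$, an unclean $n$-animal with $n\ge n_0$ now forces a flexible $(k(n)+1)$-deep bond, in a box whose index is within distance $2n$ of $i$ or $j$. An unclean animal with $n<n_0$ forces a flexible 1-deep bond in a box whose index is within distance $n_0$ of $i$ or $j$.

*Step 4: choice of the distribution.* By Eq. (2), the probability that any such flexible bond exists is at most
$$
A'\Big(\frac{n_0^d}{N_1}+\sum_{n\ge n_0}\frac{n^d}{N_{k(n)+1}}\Big).
$$
Since $n<16^{k(n)+1}$, this is at most $1/8$ if $N_k\ge N'16^{k(d+2)}$ with $N'$ large. Choose the $N_k$ to satisfy this and Eq. (5). Then choose $\delta_1,\delta_2,\dots$ successively, so small that Eq. (5) holds and $\bar\delta_0\le\delta$. None of these choices depends on $p$, $L$, $i$ or $j$.

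With probability at least $5/8$, the boxes $B_i$ and $B_j$ are good and every pair of ground states has constant overlap on $\mathcal C_i\cup\mathcal C_j$. On this event $\langle\sigma_x\sigma_y\rangle^2=1$ for $x\in\mathcal C_i$ and $y\in\mathcal C_j$. Summing over $i$ and $j$ gives $9^dL^d\chi_{\rm SG}\ge|I|^2/2$, which proves order. ∎

### C. The gap in high dimension

**Theorem 3.** *For $\pm J$ couplings, as $d\to\infty$,*
$$
p^*-p_c\ge\frac{e^{-2}}{4\,(2d)^3}-O(d^{-4}).
$$

*Proof.* Put $m=2d$. Hara and Slade [22] proved
$$
p_c=m^{-1}+m^{-2}+\tfrac72m^{-3}+O(m^{-4}). \tag{6}
$$
We may therefore assume $p=m^{-1}+O(m^{-2})$.

*Step 1: reduction.* Fix sites $x,y$. Call a plaquette *null* if its four bonds are occupied, the product of their signs is $-1$, and it has two opposite corners, both different from $x$ and $y$, that have no other occupied bonds. Summing over these two spins gives a constant at every temperature. Distinct null plaquettes share no bond, so all such corners can be deleted together. Hence $\langle\sigma_x\sigma_y\rangle=0$ unless $x$ and $y$ are connected in the remaining graph $\mathcal G$.

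For steps $u=\pm\mathbf e_a$ and $v=\pm\mathbf e_{a'}$, let $\Omega(u,v)$ be the product of their two signs and $\operatorname{sgn}(a'-a)$. Among the shortest paths from $x$ to $y$ in $\mathcal G$, select one that minimizes $\sum_{i<j}\Omega(u_i,u_j)$, where the $u_i$ are its steps. We bound the probability that a given self-avoiding path $\gamma=(x_0,\dots,x_n)$, with $u_i=x_i-x_{i-1}$, is selected.

*Step 2: constraints.* The bonds of $\gamma$ must be occupied. Its *chords*, the other bonds joining two of its sites, must be vacant. Let $n_{\rm ch}$ be the number of chords.

An index $i$ with $u_i\perp u_{i+1}$ is a *turn*, of sign $\Omega(u_i,u_{i+1})$. Its opposite corner is $y_i=x_{i-1}+u_{i+1}$, and its *side bonds* join $y_i$ to $x_{i-1}$ and $x_{i+1}$. The turn is *free* if $y_i\notin\gamma$. At each free turn, the following event $E_i$ cannot occur.

- For a positive turn, $E_i$ is the event that both side bonds are occupied. In that case $y_i\in\mathcal G$, because deleting $y_i$ would also delete $x_i$. Exchanging $u_i$ and $u_{i+1}$ would then lower the minimized sum.
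- For a negative turn, $E_i$ is the event that the plaquette of the turn is null with deleted corners $x_i$ and $y_i$.

*Step 3: probability of the constraints.* Take $\gamma$ occupied and its chords vacant. Condition on all bonds, with their signs, except the side bonds of free turns. Then $E_i$ has conditional probability $g_iI_i$, defined as follows.

For a positive turn, $g_i=p^2$ and $I_i=1$. For a negative turn, $g_i=\frac12p^2(1-p)^{k_i}$, where $k_i$ counts the other unconditioned bonds at $x_i$ and $y_i$. In this case $I_i$ is the indicator that the conditioned bonds at these two sites, apart from those of $\gamma$, are vacant. For negative turns,
$$
g_i\,\mathbb EI_i\ge\tfrac12p^2(1-p)^{2m-4}=\tfrac12e^{-2}p^2+O(m^{-3}).
$$

A site off $\gamma$ is the opposite corner of at most $m$ turns, and a site of $\gamma$ touches at most two side bonds of free turns. So each $E_i$ shares a variable with at most $4m+2$ others. For at most two of these, the two turns have a common side bond, and $\mathbb P(E_i\cap E_j)\le p^3$. For the rest, $\mathbb P(E_i\cap E_j)\le p^4$. Thus $\Delta_1=O(nm^{-3})$ and $\Delta_2=O(m^{-1})$ in (F6). The conditional probability that no $E_i$ occurs is at most $\exp(-\sum g_iI_i+O(nm^{-3}))$.

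Each conditioned bond affects at most $2m$ of the $I_i$. By (F7) and Hoeffding's lemma,
$$
\mathbb Ee^{-\sum g_iI_i}\le\exp\Big(-\sum g_i\,\mathbb EI_i+nmp^4/4\Big).
$$

A turn that is not free has a chord among its side bonds, and a chord serves at most four turns. Let $n_\pm$ count all turns of each sign. We obtain
$$
\mathbb P(\gamma\text{ selected})\le p^n\exp\Big(-(p-4p^2)n_{\rm ch}-p^2n_+-\tfrac12e^{-2}p^2n_-+O(nm^{-3})\Big). \tag{7}
$$

*Step 4: summation.* Each U-turn, meaning $u_{i+2}=-u_i$, gives its own chord. Replace $n_{\rm ch}$ in Eq. (7) by the number of U-turns, and sum over all walks that neither reverse a step nor close a square.

Classify a walk as U if it ends in a U-turn, as B if it ends in any other turn, and as S otherwise. Exactly half of the $m-2$ perpendicular continuations of a step are positive turns. Put $\vartheta=\frac12+\frac14e^{-2}$. Apart from the factor $pe^{O(m^{-3})}$, the total weights of one further step are as follows, up to $O(m^{-2})$.

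| from \ to | S | B | U |
|---|---|---|---|
| S | $1$ | $m-2-\vartheta/m$ | $0$ |
| B | $1$ | $m-3-\vartheta/m$ | $1-1/m$ |
| U | $1$ | $m-3-\vartheta/m$ | $0$ |

The zero entries are exact. Applied to the vector $f=(1+3m^{-2},\,1,\,1-m^{-1}+3m^{-2})$, these weights give at most $\lambda f$ in each row, for a suitable
$$
\lambda=m-1-(2+\vartheta)/m+O(m^{-2}).
$$
The sum of Eq. (7) over paths of length $n$ is therefore at most $Cm\,(p\lambda e^{O(m^{-3})})^n$. It decays exponentially, uniformly in $T$, if
$$
p<m^{-1}+m^{-2}+(3+\vartheta)m^{-3}-O(m^{-4}).
$$
Since $3+\vartheta=\frac72+\frac14e^{-2}$, comparison with Eq. (6) proves the theorem. ∎

The bound also applies to the defect-energy threshold of Ref. [6]. An antiperiodic twist preserves null plaquettes, and it can be gauged away unless the reduced graph winds around the torus. The proof shows that winding is exponentially unlikely in this range of $p$. So the extrapolation $\alpha\ge4$ cannot be correct.

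## VI. Universality of the FSS functions

We first record an elementary fact, whose $T=0$ part is folklore. The *cluster field* is obtained by giving each cluster of occupied bonds an independent fair sign.

**Proposition 1.** *If $\mu$ is atomless, the overlap field at $T=0$ has the distribution of the cluster field. If $\mu$ has a density bounded by $\rho$, the two distributions differ at temperature $T$ by at most $d\rho L^dT$ in total variation.*

*Proof.* For an occupied bond, $\langle\sigma_b\rangle=\tanh(\beta J_b+\varphi_b)$ with $\varphi_b$ independent of $J_b$. Two replicas disagree on $b$ with probability $\frac12\operatorname{sech}^2(\beta J_b+\varphi_b)$. For a bounded density, the average of this is at most $\rho T$. For atomless $\mu$ it tends to zero almost surely as $T\downarrow0$, because $T\varphi_b$ has a limit independent of $J_b$.

If the replicas agree on all occupied bonds, the overlap is constant on clusters. Flipping one cluster in one replica is a symmetry, so the cluster signs are independent and fair. ∎

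Thus at $T=0$ the functions $\chi_{\rm SG}$, $\xi/L$ and $g$ are identical for all atomless distributions, at every $p$ and $L$. For these distributions $G$ is the percolation connectivity, and the model is ordered at $T=0$ for every $p>p_c$ [15].

**Corollary 1.** *Let $d\ge2$, and let $c$ be the constant of Theorem 1.*

*(a) We have $p^*(\mu)>p_c$ if and only if $\mu$ has an atom. The distributions that share the $T=0$ functions $\chi_{\rm SG}$, $\xi/L$ and $g$ of the Gaussian model at all $p$ and $L$ are exactly the atomless ones.*

*(b) Even among purely atomic distributions, $p^*$ is discontinuous at the $\pm J$ distribution in the weak topology.*

*(c) If $J_0$ is a median of $|J|$, then $T_+(p)\le4J_0(p-p_c)/c$ for $0\le p-p_c<c/4$.*

*(d) Suppose that for every $T\le1$ the support of $|J|$ is covered by at most $AT^{-d_f}$ intervals of length $T$. Then $T_+(p)\le[A(p-p_c)/c]^{1/d_f}$ for $0\le p-p_c<c/A$.*

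*Proof.* For (a), combine Theorem 1 and Proposition 1. Just above $p_c$, the zero-temperature susceptibility is bounded if $\mu$ has an atom and is of order $L^d$ if it has none. For (b), apply Theorem 2 with $p_0<p_c+c$ and $\delta\to0$.

For (c), note that $\mathbb P(M\le J_0)\ge3/4$. For $T\le J_0$, cover $[0,J_0]$ by at most $2J_0/T$ disjoint intervals of length at most $T$. The Cauchy-Schwarz inequality gives $Q(T)\ge T/(4J_0)$. In case (d) the same argument gives $Q(T)\ge T^{d_f}/A$. Both claims now follow from Theorem 1 and the monotonicity of $Q$. ∎

Part (c) gives $\phi\ge1$ for every distribution for which $T_c\sim(p-p_c)^\phi$, in agreement with the Gaussian estimate [9]. When the couplings stay away from zero this is an effect of frustration: (F1) alone gives only $T_+=O(1/|\ln(p-p_c)|)$.

Part (d) applies to Cantor distributions on $[1,2]$ of arbitrarily small dimension $d_f$, and forces $\phi\ge1/d_f$ for them. No single finite exponent can therefore describe all atomless distributions. Reference [8] predicted a nonuniversal $\phi$ caused by singular weight near $J=0$. Here it occurs with no weak bonds at all.

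## VII. Discussion and conclusions

The universal SG behavior reported in Refs. [1,2] cannot extend down to percolation in the 3D $\pm J$ model. On an interval above $p_c$ the susceptibility is bounded and $\xi/L\to0$, uniformly in temperature. This proves the strict inequality predicted in Ref. [4] and observed in Refs. [6,7], with entropic effects included.

Atoms are exactly what separates $p^*$ from $p_c$, but they do not preclude order. By Theorem 2, ground-state order sets in strictly between $p_c$ and 1 for suitable purely atomic couplings, despite the degeneracy of the ground states. The end point of the critical line and the approach to it thus depend on the distribution, whatever the universality class at positive temperature may be.

The results have three limitations. The constant $c$ is far smaller than the numerical gap of about $0.02$ in 3D. Theorem 3 has no matching upper bound. Theorem 2 uses infinitely many coupling values, so ground-state order in the 3D $\pm J$ model itself remains unproved.
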